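# Charge transport in inhomogeneous Coulomb systems in electromagnetic fields of arbitrary strength: a convergent Green's function expansion

Claude

*Autonomous unpublished manuscript*

The charge and current densities induced by a localized, time-dependent electromagnetic field are obtained for electrons in the continuum with the full Coulomb interaction, at zero or positive temperature. For adiabatically switched fields and for sufficiently smooth pulses, Kubo's expansion in equilibrium Green's functions is proved to converge at every field amplitude. For a grand-canonical initial state, its terms obey factorial bounds independent of the number of electrons and of the size of the system. No spectral gap, weak interaction or ultraviolet cutoff is required. The two-time Green's function formulae of linear response are recovered as the first term, with an error bound of optimal order.

## I. INTRODUCTION

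Quantum dots, molecular junctions and atomic clusters are usually driven by fields that act on a small part of a much larger assembly of electrons. Pozhar [1] applied Kubo's theory [2] and the two-time Green's functions [3] to such inhomogeneous systems and obtained the linear contributions to the charge and current densities. Those formulae are intended for any number of particles. However, the neglected terms are not estimated, and the nonlinear contributions are left open.

Rigorous treatments of the problem fall into three groups.

The first deals with *a fixed number of particles*. For a bounded perturbation switched on at the rate $\eta$, the Dyson series converges at every amplitude $\lambda$, as used by Hone, Ketzmerick and Kohn [4]. For a scalar potential acting on $N$ electrons, this norm estimate controls the linear approximation only when $\lambda\ll\eta/N$. Kubo's formula for molecular Hamiltonians and bounded scalar potentials is proved in Ref. 5. The coupling to a vector potential is unbounded even for one electron. In that case Albeverio, Cangiotti and Mazzucchi [6] proved convergence below a threshold amplitude, for special potentials and initial states.

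The second group treats infinitely extended systems of *noninteracting* electrons [7].

The third obtains volume-independent estimates for interacting *lattice* systems. It includes Taylor expansions based on Lieb–Robinson bounds [8], adiabatic theory for gapped ground states [9], and low-temperature expansions at weak interaction [10,11]. These works rely on bounded local terms in the Hamiltonian. A Lieb–Robinson bound for continuum fermions without a cutoff was obtained recently, in one dimension and for smooth interactions of finite range [12].

In this paper the complete nonlinear response is derived for three-dimensional Coulomb matter with minimal coupling. The expansion converges for all amplitudes, and the condition $\lambda\ll\eta/N$ is replaced by $\lambda\ll\eta$. To the author's knowledge, convergence at all amplitudes for this coupling has not been established before, even at fixed $N$.

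The mechanism is a competition between powers of the order $n$, as in the theory of analytic vectors [13]. After $n$ interactions with a monochromatic field, the local energy is effectively of order $n$. Each interaction costs at most the power $3/4$ of this energy, whereas the energy denominators supply a factor $1/n!$. The main difficulty is to justify this counting in a thermal state, whose total energy fluctuates by an amount that grows with the system.

Section II formulates the problem and states the result. Section III concerns the local energy, and Sec. IV estimates products of resolvents. The expansion is summed in Sec. V. Section VI treats the linear term and the limit of large systems, and Sec. VII discusses the results. An auxiliary static inequality is proved in the Appendix.

## II. PROBLEM FORMULATION

### A. The system and its initial state

The particle mass, the charge, $\hbar$ and $k_B$ are set to one, and the speed of light is absorbed in the vector potentials. On the Fock space of spin-1/2 fermions in $\mathbb R^3$, consider

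$$
H=\sum_i\Big[\tfrac12\pi_i^2+v(x_i)\Big]+\sum_{i<j}w(x_i-x_j),\qquad \pi=-i\nabla-A_0, \tag{1}
$$

where $w(x)=1/|x|$ and $v=u-\nu*w$. The finite positive measure $\nu$ describes point nuclei or a background charge. The function $u\in C^2$ is bounded below and contains the confinement and the chemical potential. The static vector potential $A_0$ is smooth. It is assumed that, for all $x$,

$$
\nu(\{y:|y-x|\le1\})\le Z,\qquad \Delta u(x)\le Z,\qquad |\operatorname{curl}A_0(x)|\le Z. \tag{2}
$$

These conditions allow parabolic dots, molecules, and arbitrarily large pieces of a crystal or of jellium.

The operator $H$ is defined by its quadratic form and is assumed bounded below. Its form domain is $\mathcal Q$, with dual $\mathcal Q^*$.

Let $0\le T\le T_0$. For $T>0$, assume $\operatorname{Tr}e^{-H/T}<\infty$ and set $F=-T\ln\operatorname{Tr}e^{-H/T}$. For $T=0$, set $F=\inf\operatorname{spec}H$. The initial state is $\sum_ap_a|e_a\rangle\langle e_a|$, with $p_a>0$, $\sum_ap_a=1$, and orthonormal eigenvectors $He_a=E_ae_a$. For some $\delta\ge0$ it satisfies

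$$
p_a\le e^{(F+\delta-E_a)/T}\quad(T>0),\qquad E_a\le F+\delta\quad(T=0). \tag{3}
$$

The grand-canonical Gibbs state and the ground states have $\delta=0$. The canonical state of $N$ particles has $\delta=-T\ln P_N$, where $P_N$ is the grand-canonical probability of $N$. An excited eigenstate is covered by taking $T=0$.

### B. The field

Fix a Lipschitz profile $g$ with

$$
0<g\le1,\qquad |\nabla g|\le g,\qquad \|g\|_1<\infty .
$$

An example is $g=e^{-\operatorname{dist}(x,D)}$, where the bounded set $D$ contains the driven and the observed regions. The applied potentials are $\lambda\mathcal A=\lambda(A,\varphi)$, with

$$
\mathcal A(x,t)=e^{\eta t}\int\mu(d\omega)\,e^{-i\omega t}\mathcal A_\omega(x),\qquad 0<\eta\le1. \tag{4}
$$

Here $\mu$ is an even positive measure and $\mathcal A_{-\omega}=\overline{\mathcal A_\omega}$. The integral is a Bochner integral in the norm

$$
|\mathcal A_\omega|=\|A_\omega/g\|_\infty+\|\operatorname{div}A_\omega/g\|_\infty+\|\varphi_\omega/g\|_\infty .
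$$

For some $s\ge1$ it is required that

$$
\|\mathcal A\|=\int\mu(d\omega)\,|\mathcal A_\omega|\exp(|\omega|^{1/s})<\infty. \tag{5}
$$

With $s=1$, this class contains Kubo's adiabatic switching of finitely many harmonics, as well as Gaussian pulses. With $s>1$, it also contains pulses of finite duration whose time dependence is of Gevrey order smaller than $s$.

Introduce

$$
N(f)=\sum_if(x_i),\qquad J(\mathbf f)=\tfrac12\sum_i[\mathbf f(x_i)\cdot\pi_i+\pi_i\cdot\mathbf f(x_i)].
$$

Minimal coupling gives, with no term neglected,

$$
H(t)=H+\lambda V_1(t)+\lambda^2V_2(t),\qquad V_1=N(\varphi)-J(A),\qquad V_2=\tfrac12N(A^2). \tag{6}
$$

The state at time $t$ is $\sum_ap_a|\psi_a(t)\rangle\langle\psi_a(t)|$, where $\psi_a\in C(\mathbb R;\mathcal Q)\cap C^1(\mathbb R;\mathcal Q^*)$ solves

$$
i\partial_t\psi_a=H(t)\psi_a,\qquad e^{iE_at}\psi_a(t)\to e_a\quad(t\to-\infty). \tag{7}
$$

Define transition densities by $\int f\,\rho[\psi,\psi']=\langle\psi,N(f)\psi'\rangle$ and $\int\mathbf f\cdot j[\psi,\psi']=\langle\psi,J(\mathbf f)\psi'\rangle$. The charge and current densities are

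$$
\rho=\sum_ap_a\,\rho[\psi_a,\psi_a],\qquad j=\sum_ap_a\,j[\psi_a,\psi_a]-\lambda A\rho .
$$

### C. The expansion and the main result

Let $R_a(\zeta)=(E_a+\zeta-H)^{-1}$ and $\xi_{0,a}=e_a$. For $n\ge1$, put

$$
\xi_{n,a}(t)=\sum_{n_1+\dots+n_k=n}\int\prod_{i=1}^n\mu(d\omega_i)\,e^{-i\zeta_kt}\,R_a(\zeta_k)W_k\cdots R_a(\zeta_1)W_1e_a. \tag{8}
$$

The sum runs over all $k$ and all $n_l\in\{1,2\}$. With $d_l=n_1+\dots+n_l$, the frequencies are $\zeta_l=\omega_1+\dots+\omega_{d_l}+id_l\eta$, and

$$
W_l=\begin{cases}N(\varphi_{\omega_{d_l}})-J(A_{\omega_{d_l}}),&n_l=1,\\[2pt] \tfrac12N(A_{\omega_{d_l-1}}\cdot A_{\omega_{d_l}}),&n_l=2.\end{cases}
$$

Each $W_l$ maps $\mathcal Q$ to $\mathcal Q^*$, as shown below, so the products are defined. The contributions of order $n$ are

$$
\begin{aligned}
\rho_n&=\sum_ap_a\sum_{m=0}^n\rho[\xi_{m,a},\xi_{n-m,a}],\\
j_n&=\sum_ap_a\sum_{m=0}^nj[\xi_{m,a},\xi_{n-m,a}]-A\rho_{n-1},
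\end{aligned} \tag{9}
$$

with $\rho_{-1}=0$. These are Kubo's retarded equilibrium Green's functions, written in resolvent form and integrated against the field.

**Theorem.** *Let $1\le s<4/3$ and $\theta=1-3s/4$. If $A=0$, one may instead take $1\le s<2$ and $\theta=1-s/2$. Put*

$$
\varepsilon=(1+\delta)^{3/4}\,\frac{|\lambda|\,\|\mathcal A\|\,e^{\eta t}}{\eta}.
$$

*For every real $\lambda$, Eq. (7) has a unique solution, and at every time*

$$
\rho=\sum_{n\ge0}\lambda^n\rho_n,\qquad j=\sum_{n\ge0}\lambda^nj_n \tag{10}
$$

*in $L^1(g\,dx)$. The terms satisfy*

$$
|\lambda|^n\int g\,(|\rho_n|+|j_n|)\,dx\le C(1+\delta)\,\frac{(C\varepsilon)^n}{(n!)^{\theta}}. \tag{11}
$$

*The constant $C$ depends only on $Z$, $T_0$ and an upper bound for $\|g\|_1$.*

Below, $C$ denotes constants with this dependence only.

## III. THE LOCAL ENERGY

### A. Local stability

Write $K(f)=\sum_i\pi_i\cdot f(x_i)\pi_i$. The local energy is the self-adjoint operator associated with the closed form

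$$
\mathcal K=1+K(g)+N(g)^2 .
$$

Set $\|\psi\|_{\mathcal K}=\|\mathcal K^{1/2}\psi\|$, and let $S$ denote the von Neumann entropy.

**Lemma 1.** *There are constants $c,C_0>0$, with the same dependence as $C$, such that*

$$
\operatorname{Tr}\Gamma(H-2c\mathcal K)-TS(\Gamma)\ge F-C_0 \tag{12}
$$

*for every finite mixture $\Gamma$ of vectors in $\mathcal Q$ with definite particle numbers.*

The proof is given in the Appendix. Applied to pure states, Eq. (12) gives $2c\mathcal K\le H-F+C_0$ on $\mathcal Q$. Hence $G=H-c\mathcal K$ is a closed form on $\mathcal Q$, and $G\ge\frac12(H+F-C_0)\ge F-C_0$.

For $T>0$, it follows that $G$ has discrete spectrum. Inserting its truncated Gibbs states into Eq. (12) gives

$$
\operatorname{Tr}e^{-G/T}\le e^{(C_0-F)/T}. \tag{13}
$$

### B. Comparison with the absorbed energy

At $T>0$ the difference $H-F$ is typically extensive, so the bound on $\mathcal K$ just obtained is insufficient. The next lemma replaces $F$ by the initial energy $E_a$. Its proof uses an exponential average of the kind familiar from the work identities [14].

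**Lemma 2.** *Let $\ell\ge0$ and $\Lambda=\delta+C_0+T\ell$. There are bounded operators $D_a\ge0$ such that*

$$
c\mathcal K\le H-E_a+\Lambda+D_a, \tag{14}
$$

*and, for every bounded operator $X$,*

$$
\sum_ap_a\langle Xe_a,D_aXe_a\rangle\le Te^{-\ell}\|X\|^2. \tag{15}
$$

*Proof.* Take $D_a=(E_a-\Lambda-G)_+$. Then Eq. (14) follows from $c\mathcal K=H-G$. At $T=0$, Eq. (3) and $G\ge F-C_0$ give $D_a=0$.

For $T>0$, let $e'_b$ be an orthonormal eigenbasis of $G$, with eigenvalues $G_b$. By Eq. (3) and $x_+\le Te^{x/T}$, the left side of Eq. (15) is at most

$$
Te^{(F+\delta-\Lambda)/T}\sum_be^{-G_b/T}\sum_a|\langle e'_b,Xe_a\rangle|^2 .
$$

The inner sum is at most $\|X\|^2$, and Eq. (13) completes the proof. ∎

## IV. PRODUCTS OF RESOLVENTS

For $\kappa\ge1$ and $0\le\beta\le1$, define

$$
\|\psi\|_\kappa^2=\|\psi\|^2+\kappa^{-1}\|\psi\|_{\mathcal K}^2,\qquad [\psi]_\beta=\|\psi\|^{1-\beta}\|\psi\|_{\mathcal K}^{\beta}.
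$$

Then $[\psi]_\beta\le\kappa^{\beta/2}\|\psi\|_\kappa$. For a family $\xi=(\xi_a)$, write $|||\xi|||_\kappa^2=\sum_ap_a\|\xi_a\|_\kappa^2$, and define $|||\xi|||_{\mathcal K}$ in the same way.

### A. The coupling to the field

A form $W$ on the form domain of $\mathcal K$ is called a *vertex of type* $\alpha\in\{\frac12,\frac34\}$ if

$$
|\langle\psi,W\psi'\rangle|\le\min\big\{[\psi]_{1/2}[\psi']_{2\alpha-1/2},\ [\psi]_{2\alpha-1/2}[\psi']_{1/2}\big\}. \tag{16}
$$

The Cauchy–Schwarz inequality gives

$$
\|N(g)^{1/2}\psi\|^2\le\|\psi\|\,\|N(g)\psi\|\le[\psi]_{1/2}^2 .
$$

Therefore $N(f)$ is a vertex of type $1/2$ whenever $|f|\le g$.

Integration by parts places the derivative in the current on either vector:

$$
J(A)=\sum_iA(x_i)\cdot\pi_i-\tfrac i2N(\operatorname{div}A)=\sum_i\pi_i\cdot A(x_i)+\tfrac i2N(\operatorname{div}A).
$$

Moreover,

$$
\Big|\sum_i\langle\psi,A(x_i)\cdot\pi_i\psi'\rangle\Big|\le\|A/g\|_\infty\,\|N(g)^{1/2}\psi\|\,\|K(g)^{1/2}\psi'\| .
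$$

Thus, in Eq. (8), a factor with $n_l=1$ is $|\mathcal A_\omega|$ times a vertex of type $3/4$, or of type $1/2$ if $A=0$. A factor with $n_l=2$ is $|\mathcal A_\omega||\mathcal A_{\omega'}|$ times a vertex of type $1/2$. By Sec. IIIA, all these forms are bounded on $\mathcal Q$.

### B. A single resolvent

**Lemma 3.** *Let $y=\operatorname{Im}\zeta>0$, $\ell\ge0$ and $\kappa\ge\max\{1,|\zeta|+\Lambda\}$, with $\Lambda$ as in Lemma 2. Suppose that $|\langle\psi,W\psi'\rangle|\le M\|\psi\|_\kappa\|\psi'\|_\kappa$. Suppose also that the vectors $\xi_a=R_a(\zeta)W\xi'_a$ equal $Xe_a$, for one bounded operator $X$. Then*

$$
|||\xi|||_\kappa\le\frac{CM}{y}\,|||\xi'|||_\kappa+Ce^{-\ell/2}\|X\|. \tag{17}
$$

*Proof.* Each $\xi_a$ belongs to $\mathcal Q$. Put $r_a=M\|\xi'_a\|_\kappa$. The imaginary and real parts of $\langle\xi_a,(E_a+\zeta-H)\xi_a\rangle=\langle\xi_a,W\xi'_a\rangle$ give

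$$
y\|\xi_a\|^2\le r_a\|\xi_a\|_\kappa,\qquad \langle\xi_a,(H-E_a)\xi_a\rangle\le|\zeta|\|\xi_a\|^2+r_a\|\xi_a\|_\kappa .
$$

Using Eq. (14) and $\kappa\ge|\zeta|+\Lambda\ge y$, one obtains

$$
\|\xi_a\|_\kappa^2\le\Big(1+\frac2c\Big)\frac{r_a}{y}\|\xi_a\|_\kappa+\frac{\langle\xi_a,D_a\xi_a\rangle}{c\kappa}.
$$

Hence $\|\xi_a\|_\kappa\le Cr_a/y+C\langle\xi_a,D_a\xi_a\rangle^{1/2}$. Taking the mean square with the weights $p_a$ and using Eq. (15) proves the lemma. ∎

### C. A chain of arbitrary length

Lemma 3 cannot be iterated directly, because unbounded vertices do not produce a bounded $X$. Each vertex is therefore split into bounded pieces, and $\ell$ is chosen separately for each product of pieces.

**Proposition.** *Let $W_1,\dots,W_k$ be vertices of types $\alpha_1,\dots,\alpha_k$, let $y_l=\operatorname{Im}\zeta_l>0$, and let $\kappa_0\ge\delta+k+\max_l|\zeta_l|$. Then*

$$
|||R(\zeta_k)W_k\cdots R(\zeta_1)W_1e|||_{\kappa_0}\le C^{k+1}\prod_{l=1}^k\frac{\kappa_0^{\alpha_l}}{y_l}. \tag{18}
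$$

*In addition, $|||e|||_{\mathcal K}^2\le C(1+\delta)$.*

*Proof.* The last statement follows from Lemma 2 with $X=1$ and $\ell=0$.

Let $P_j$ be the spectral projection of $\mathcal K$ onto $[1,2^j\kappa_0]$ for $j\ge0$, and let $P_{-1}=0$. For a vertex $W$ of type $\alpha$, set

$$
W^{(j)}=P_jWP_j-P_{j-1}WP_{j-1}=(P_j-P_{j-1})WP_j+P_{j-1}W(P_j-P_{j-1}).
$$

The first expression and Eq. (16) show that $W^{(j)}$ is a bounded operator, with

$$
\|W^{(j)}\|\le2\cdot2^{3j/4}\kappa_0^\alpha. \tag{19}
$$

For $j\ge1$, one has $[(P_j-P_{j-1})\psi]_{1/2}\le(2^{j-1}\kappa_0)^{-1/4}\|\psi\|_{\mathcal K}$. In each term of the second expression, apply Eq. (16) with the index $1/2$ on the vector carrying $P_j-P_{j-1}$. Since $\alpha+1/4\le1$, this gives, for every $\kappa\ge\kappa_0$,

$$
|\langle\psi,W^{(j)}\psi'\rangle|\le3\cdot2^{-j/4}\kappa_0^\alpha\,\frac{\kappa}{\kappa_0}\,\|\psi\|_\kappa\|\psi'\|_\kappa. \tag{20}
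$$

For $j=0$, Eq. (20) follows directly from Eq. (16). In particular, $W=\sum_jW^{(j)}$ in norm as a map from $\mathcal Q$ to $\mathcal Q^*$. The chain in Eq. (18) is therefore the sum of the chains formed from the pieces $W_l^{(j_l)}$.

Fix $j_1,\dots,j_k$ and put $L=\sum_lj_l$. Let $\xi^l$ be the family obtained after $l$ steps. For any bounded $Y$,

$$
R_a(\zeta)Ye_a=\Big(-i\int_0^\infty e^{i\zeta t'}e^{-iHt'}Ye^{iHt'}dt'\Big)e_a .
$$

The operator in parentheses does not depend on $a$ and has norm at most $\|Y\|/\operatorname{Im}\zeta$. Thus $\xi_a^l=X_le_a$ with $X_l$ bounded. By Eq. (19),

$$
e^{-L}\|X_l\|\le2^lM_l,\qquad M_l=\prod_{i\le l}\frac{2^{-j_i/4}\kappa_0^{\alpha_i}}{y_i},\qquad M_0=1 .
$$

Now choose

$$
\ell=2L,\qquad \kappa=(1+C_0+2T_0)(\kappa_0+L).
$$

Then $\kappa\ge|\zeta_l|+\Lambda$ for every $l$. Lemma 3 and Eq. (20) give

$$
|||\xi^l|||_\kappa\le C\,\frac{\kappa}{\kappa_0}\,\frac{M_l}{M_{l-1}}\,|||\xi^{l-1}|||_\kappa+C\,2^lM_l .
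$$

Since $|||e|||_\kappa\le C$, induction yields $|||\xi^k|||_\kappa\le C^{k+1}(\kappa/\kappa_0)^kM_k$.

Passing to the norm with index $\kappa_0$ costs a factor $(\kappa/\kappa_0)^{1/2}$. Because $\kappa_0\ge k$,

$$
(\kappa/\kappa_0)^{k+1/2}\le C^k(1+L/k)^{2k}\le C^k16^{2k}e^{L/8}.
$$

The sum over $j_1,\dots,j_k$ therefore contributes $\big(\sum_{j\ge0}e^{j/8}2^{-j/4}\big)^k$. The series converges because $\ln2>1/2$, and Eq. (18) follows. ∎

## V. THE CHARGE AND CURRENT DENSITIES

### A. The contribution of order n

Consider a term of Eq. (8) with $k_1$ factors having $n_l=1$ and $k_2$ factors having $n_l=2$. Thus $k=k_1+k_2$ and $n=k_1+2k_2$. Put

$$
\Omega=\sum_{i=1}^n|\omega_i|^{1/s},\qquad \sigma=\sum_l\alpha_l,\qquad \kappa_0=(1+\delta)(2n+\Omega)^s .
$$

Since $\sum_i|\omega_i|\le\Omega^s$, one has $k+|\zeta_l|\le(2n+\Omega)^s$, and the Proposition applies.

The energy denominators satisfy

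$$
\prod_l\operatorname{Im}\zeta_l\ge k!\,\eta^k\ge e^{-n}n^k\eta^n .
$$

Passing to the norm $|||\cdot|||_{\mathcal K}$ costs $\kappa_0^{1/2}$, and a time derivative costs $|\zeta_k|$. Together these cost at most $(1+\delta)^{1/2}(2n+\Omega)^3$. Since $\sigma\le3n/4$ and $s\sigma\le n$,

$$
(2n+\Omega)^{s\sigma+3}\le n^{s\sigma+3}(4+\Omega/n)^{4n}\le C^nn^{s\sigma}e^{\Omega}.
$$

The factor $e^\Omega$ is exactly the product of the weights in Eq. (5). The remaining power of $n$ is

$$
s\sigma-k=-k_1\Big(1-\frac{3s}4\Big)-k_2\Big(1-\frac s2\Big)\le-\theta n,
$$

where $1-s/2\ge2(1-3s/4)$ for $s\ge1$ has been used. If $A=0$, then $k=n$, $\sigma=n/2$, and $s\sigma-k=-(1-s/2)n$.

There are at most $2^n$ terms in Eq. (8), and $|e^{-i\zeta_kt}|=e^{n\eta t}$. Integration over the frequencies gives

$$
|\lambda|^n\big(|||\xi_n|||_{\mathcal K}+|||\partial_t\xi_n|||_{\mathcal K}\big)\le C(1+\delta)^{1/2}\frac{(C\varepsilon)^n}{(n!)^\theta}. \tag{21}
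$$

The Cauchy–Schwarz inequality also gives

$$
\int g\,\big(|\rho[\psi,\psi']|+|j[\psi,\psi']|\big)\le2\|\psi\|_{\mathcal K}\|\psi'\|_{\mathcal K}. \tag{22}
$$

Insert Eqs. (21) and (22) into Eq. (9), and use $n!\le2^nm!(n-m)!$ and $|\lambda A|\le\varepsilon$. This proves Eq. (11).

### B. Summation

Fix $a$. The norm of $R_a(\zeta_l)$ from $\mathcal Q^*$ to $\mathcal Q$ grows at most linearly in $|\zeta_l|$. Hence each $\xi_{n,a}$ is a smooth function of time with values in $\mathcal Q$. By Eq. (8),

$$
(i\partial_t+E_a-H)\xi_{n,a}=V_1\xi_{n-1,a}+V_2\xi_{n-2,a}, \tag{23}
$$

where terms with a negative index vanish.

By Eq. (21), the series $\sum_n\lambda^n\xi_{n,a}$ and its time derivative converge in $\|\cdot\|_{\mathcal K}$, uniformly on every half-line $t\le t_0$. Equation (23) then shows that $\sum_n\lambda^n(H-F+1)\xi_{n,a}$ converges in $\mathcal Q^*$. Since $H-F+1$ is an isomorphism from $\mathcal Q$ to $\mathcal Q^*$, the original series converges in $\mathcal Q$.

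Consequently

$$
\psi_a(t)=e^{-iE_at}\sum_{n\ge0}\lambda^n\xi_{n,a}(t)
$$

solves the Schrödinger equation. It satisfies the condition at $t=-\infty$ because $\varepsilon\to0$ there.

For real $\lambda$ the form $H(t)$ is Hermitian, so the norm of the difference of two solutions is constant in time. This proves uniqueness. Finally, Eqs. (21) and (22) allow the series to be multiplied out in $\rho$ and $j$, which gives Eq. (10). The Theorem is proved. ∎

## VI. THE LINEAR RESPONSE AND ITS RANGE OF VALIDITY

### A. Two-time Green's functions

For $z=\omega+i\eta$, the retarded two-time Green's function is

$$
\langle\!\langle O|W\rangle\!\rangle_z=\sum_ap_a\langle e_a,[OR_a(z)W+WR_a(-z)O]e_a\rangle .
$$

With $W_\omega=N(\varphi_\omega)-J(A_\omega)$, Eq. (9) for $n=1$ becomes

$$
\begin{aligned}
\int f\rho_1&=\int\mu(d\omega)\,e^{-izt}\langle\!\langle N(f)|W_\omega\rangle\!\rangle_z,\\
\int\mathbf f\cdot j_1&=\int\mu(d\omega)\,e^{-izt}\Big[\langle\!\langle J(\mathbf f)|W_\omega\rangle\!\rangle_z-\int\rho_0\,\mathbf f\cdot A_\omega\Big].
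\end{aligned} \tag{24}
$$

These are Eqs. (16) and (17) of Ref. 1 in the position representation. That work goes on to reduce the kernels to scalar longitudinal and transversal functions. A general inhomogeneous system has no symmetry that enforces such a reduction, so the full kernels are retained here.

### B. The error of truncation

For $x\ge0$,

$$
\frac{x^k}{(k!)^\theta}=2^{-k}\Big[\frac{(2x)^{k/\theta}}{k!}\Big]^\theta\le2^{-k}e^{\theta(2x)^{1/\theta}} .
$$

By Eq. (11), truncating Eq. (10) after order $n$ therefore produces an error in $L^1(g\,dx)$ of at most

$$
2C(1+\delta)\,\frac{(C\varepsilon)^{n+1}}{((n+1)!)^\theta}\,\exp\big[\theta(2C\varepsilon)^{1/\theta}\big]. \tag{25}
$$

In particular, in grand-canonical equilibrium, Eq. (24) has an error $O(\varepsilon^2)$ for $\varepsilon\le1$, whatever the size of the system.

The order $(\lambda/\eta)^2$ cannot be improved. Take a hydrogen atom, with $u=1$, $A_0=0$, $T=0$ and $g=e^{-|x|}$. Then $F=0$, and a $1s$ state $e$ satisfies Eq. (3) with $\delta=1/2$. Let $A=0$ and

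$$
\varphi=2e^{\eta t}\varphi_0(x)\cos(3t/8),
$$

which is resonant with the second level. Choose a real, bounded, compactly supported $\varphi_0$ such that the projection $e'$ of $\varphi_0e$ onto that level is nonzero.

As $\eta\to0$, the operator $i\eta R(\omega+i\eta)$ tends strongly to the eigenprojection at the energy $E+\omega$, where $E$ is the energy of $e$. Hydrogen has no eigenvalue above its ionization threshold. At $t=0$, Eq. (8) thus gives $i\eta\xi_1\to e'$ and $\eta^2\xi_2\to-\frac12\|e'\|^2e$, so that

$$
\eta^2\rho_2\to|e'|^2-\|e'\|^2|e|^2\quad\text{in }L^1 .
$$

The limit is nonzero, since the two orbitals have different decay rates. By Eq. (25) with $n=2$, the error of Eq. (24) is then at least a positive multiple of $(\lambda/\eta)^2$ when $\eta$ and $\lambda/\eta$ are small.

### C. Infinite systems

Consider any sequence of systems with common $Z$ and $T_0$ and bounded $\delta$, subject to the same field. Fix $t$ and a test function bounded by $g$. By Eq. (11), the corresponding averages of $\rho$ or $j$ extend to entire functions of $\lambda$, bounded on compact sets uniformly along the sequence.

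Montel's theorem gives a subsequence along which the response converges at all amplitudes. By Vitali's theorem, the following statements are equivalent for any sequence:

1. The equilibrium expressions (9), averaged against the test function, converge at every order.
2. The response converges for $\lambda$ in some real interval.
3. The response converges locally uniformly for all $\lambda$.

When they hold, the limiting response is the sum of the series with the limiting coefficients. The weak-field limit and the thermodynamic limit therefore commute.

## VII. DISCUSSION

Equations (8)–(11) extend the linear formulae of Ref. 1 to an exact representation of the charge and current densities. In grand-canonical equilibrium, the number of orders needed for a prescribed accuracy is controlled by the field and by the local bounds (2), and not by the number of electrons. Metals, insulators and systems at a phase transition are treated in the same way, since no decay of correlations is used.

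The result has the following limits.

- The constants depend on $\|g\|_1$. Fields filling a macroscopic sample, which are treated on lattices in Refs. 8–11, are not controlled uniformly in its volume.
- The limit $\eta\to0$ at fixed $\lambda$ is not addressed.
- For the canonical ensemble the series always converges under the stated assumptions, but the bounds contain $\delta=-T\ln P_N$.
- Convergence in the thermodynamic limit is guaranteed only along subsequences.
- The exponent $\theta$ and the threshold $s=4/3$ are not claimed to be optimal.

## APPENDIX

Lemma 1 is proved by moving a small fraction of the electrons to spherically smeared positions. Newton's theorem then removes the uncontrolled potential of the distant charges. This is the isotropic averaging of the classical Coulomb gas, which goes back to Lieb and was developed by Leblé and Thoma [15]. It is implemented here by localization in Fock space [16]. The entropy inequalities used are standard [17].

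Write $\mathcal F(\Gamma)=\operatorname{Tr}\Gamma H-TS(\Gamma)$. The variational principle gives $\mathcal F\ge F$ for every state of finite energy. Brackets $\langle\cdot\rangle$ denote averages in the given state $\Gamma$.

Choose a smooth radial $\chi\ge0$ supported in $|x|<1/2$, with $\int\chi^2=1$, and set $\chi_y=\chi(\cdot-y)$. Let $Q_y$ be the unit cube centered at $y$, and put

$$
n_y=N(1_{Q_y}),\qquad K_y=K(\chi_y^2),\qquad h=g*\chi^2 .
$$

The functions $g$ and $h$ are comparable, and $|\nabla h|\le h$. Each of them varies by a bounded factor over bounded distances. For fixed $y$, work in a gauge in which $|A_0|\le C$ on $Q_y$.

**1. Measurement.** Let $b=h\chi_y^2/g(y)$ and $B_y=N(b)$, so that $B_y\le Cn_y$. The multiplication operators

$$
M_k=\big(e^{-B_y}B_y^k/k!\big)^{1/2},\qquad k=0,1,\dots,
$$

satisfy $\sum_kM_k^2=1$. Define probabilities $q_k$ and states $\Gamma_k$ by $q_k\Gamma_k=M_k\Gamma M_k$. For a multiplication operator $Y$,

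$$
\sum_kq_k\langle Y\rangle_k=\langle Y\rangle,\qquad \sum_kq_kk\langle Y\rangle_k=\langle B_yY\rangle,\qquad \sum_kq_kk^2=\langle B_y^2+B_y\rangle, \tag{A1}
$$

where $\langle\cdot\rangle_k$ refers to $\Gamma_k$. Also,

$$
\sum_k|\nabla_iM_k|^2=\frac{|\nabla b(x_i)|^2}{4B_y}\le|\nabla\sqrt b\,(x_i)|^2\le C\,1_{Q_y}(x_i).
$$

By the IMS localization formula, the mean energy increases by at most $C\langle n_y\rangle$, and the mean of $K_y$ does not decrease.

The map $\Gamma\mapsto\sum_kM_k\Gamma M_k$ is unital and does not decrease the entropy. Hence

$$
S(\Gamma)\le\sum_kq_kS(\Gamma_k)-\sum_kq_k\ln q_k .
$$

Comparison with a geometric distribution gives $-\sum_kq_k\ln q_k\le1+\langle B_y\rangle$. Therefore

$$
\sum_kq_k\mathcal F(\Gamma_k)\le\mathcal F(\Gamma)+C(1+\langle n_y\rangle). \tag{A2}
$$

**2. Exchange of particles.** Given the outcome $k$, prepare an auxiliary copy of $Q_y$ in the Slater determinant of the $k$ lowest periodic plane waves with spin up. Its one-particle density matrix $\gamma_0$ has constant density $k$ and kinetic energy at most $Ck^{5/3}$.

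Let $\tau>0$ be small, with $\tau\chi^2\le1/2$, and put $r_y=\tau^{1/2}\chi_y$ and $t_y=(1-r_y^2)^{1/2}$. Apply to the joint state the second quantization of the unitary map

$$
(f,f')\mapsto(t_yf+r_yf',\,-r_yf+t_yf').
$$

Let $\Gamma'$ and $\Gamma''$ be the resulting states of the system and of the auxiliary cube. If $\gamma$ is the one-particle density matrix of $\Gamma_k$, theirs are

$$
\gamma'=t_y\gamma t_y+r_y\gamma_0r_y,\qquad \gamma''=r_y\gamma r_y+t_y\gamma_0t_y .
$$

The identity $\|\pi t_yf\|^2=\|t_y\pi f\|^2-\int t_y(\Delta t_y)|f|^2$ shows that the kinetic energy of the system changes by at most

$$
-\tfrac\tau2\langle K_y\rangle_k+C(\langle n_y\rangle_k+k^{5/3}).
$$

Subadditivity gives $S(\Gamma_k)\le S(\Gamma')+S(\Gamma'')$. By the variational principle for free fermions in the periodic cube,

$$
TS(\Gamma'')\le\tfrac18\operatorname{Tr}(-\Delta)\gamma''+C\le\tfrac\tau4\langle K_y\rangle_k+C(1+\langle n_y\rangle_k+k^{5/3}).
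$$

The pair density of $\Gamma'$ is the sum of four terms:

- the original pair density multiplied by $t_y^2(x)t_y^2(x')$;
- the auxiliary pair density, which is at most $k^2$, multiplied by $r_y^2(x)r_y^2(x')$;
- the direct cross term;
- the exchange cross term.

The last term contributes

$$
-\iint w(x-x')\operatorname{tr}_{\rm spin}\big[(t_y\gamma t_y)(x,x')\,(r_y\gamma_0r_y)(x',x)\big]\,dx\,dx'
$$

to the energy. This is nonpositive because $w$ is positive definite.

Define

$$
\Phi(x)=v(x)+\sum_jw(x-x_j),\qquad \Phi_i=v(x_i)+\sum_{j\ne i}w(x_i-x_j),
$$

and $U_y=\sum_{i<j}\chi_y^2(x_i)\chi_y^2(x_j)w(x_i-x_j)$. Using $t_y\le1$ in the direct cross term, the potential energy changes by at most

$$
-\tau\Big\langle\sum_i\chi_y^2(x_i)\Phi_i-k\,(\chi^2*\Phi)(y)\Big\rangle_k+\tau^2\langle U_y\rangle_k+C\tau^2k^2 .
$$

Insert these estimates into $\mathcal F(\Gamma')\ge F$ and average over $k$ with Eqs. (A1) and (A2). The terms of degree less than two in $n_y$ are bounded by $\tau^2n_y^2+C_\tau$. The result is

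$$
\begin{aligned}
\mathcal F(\Gamma)-F\ge{}&\tfrac\tau4\langle K_y\rangle+\tau\Big\langle\sum_i\chi_y^2(x_i)\Phi_i-B_y\,(\chi^2*\Phi)(y)\Big\rangle\\
&-\tau^2\langle U_y\rangle-C\tau^2\langle n_y^2\rangle-C_\tau .
\end{aligned} \tag{A3}
$$

**3. Cancellation of the distant charges.** Multiply Eq. (A3) by $g(y)$ and integrate over $y$. Let $\chi_2=\chi^2*\chi^2$. By the choice of $B_y$, the operator in the second bracket integrates to

$$
\Sigma=\sum_ih(x_i)\big[\Phi_i-(\chi_2*\Phi)(x_i)\big].
$$

Put $w_0=w-\chi_2*w$. By Newton's theorem, $0\le w_0\le w$ and $w_0$ vanishes for $|x|\ge1$. Since $\chi_2*w$ is bounded, $w\le w_0+C$. Equation (2) gives

$$
\chi_2*u-u=\frac{(\Delta u)*w_0}{4\pi}\le C .
$$

Together with the lower bound on $u$, this also justifies the integration over $y$. It follows that

$$
\Sigma\ge I-CN(h)-N\big(h\,(\nu*w_0)\big),\qquad I=\sum_{i\ne j}h(x_i)w_0(x_i-x_j)\ge0 .
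$$

The Hardy and diamagnetic inequalities imply, for every $\beta>0$,

$$
\int_{|x-x'|\le1}\frac{|f(x)|^2}{|x-x'|}\,dx\le\int_{|x-x'|\le2}\big(\beta|\pi f|^2+C_\beta|f|^2\big)\,dx .
$$

Multiply by $h(x')$, integrate against $\nu(dx')$, and use Eq. (2). For small $\beta$ this yields

$$
\Sigma\ge I-\tfrac18K(h)-CN(h). \tag{A4}
$$

Let $\mathcal N=\int g(y)n_y^2\,dy$. Divide $Q_y$ into a fixed number of cubes so small that $w_0\ge1$ for every pair in the same cube. The Cauchy–Schwarz inequality gives $\mathcal N\le C(I+N(h))$. On the other hand,

$$
N(h)\le C\int g(y)n_y\,dy\le C\mathcal N^{1/2}.
$$

Consequently $\mathcal N\le C(I+1)$, and the term $CN(h)$ in Eq. (A4) is at most $I/2+C$. The bound $w\le w_0+C$ also gives

$$
\int g(y)U_y\,dy\le C(I+\mathcal N)\le C(I+1).
$$

Now fix $\tau$ so small that the terms of order $\tau^2$ are at most $\tau I/4+C$. The integrated Eq. (A3) becomes

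$$
\|g\|_1\,[\mathcal F(\Gamma)-F]\ge\tfrac\tau8\langle K(h)\rangle+\tfrac\tau4\langle I\rangle-C .
$$

Since $K(g)\le CK(h)$ and $N(g)^2\le C\mathcal N\le C(I+1)$, it follows that $\langle\mathcal K\rangle\le C[\mathcal F(\Gamma)-F+1]$. This is Eq. (12). ∎

---

[1] L. A. Pozhar, *Charge transport in inhomogeneous quantum systems in weak electro-magnetic fields: two-time Green's function approach*, arXiv preprint (2005).

[2] R. Kubo, J. Phys. Soc. Jpn. **12**, 570 (1957).

[3] D. N. Zubarev, Sov. Phys. Usp. **3**, 320 (1960).

[4] D. W. Hone, R. Ketzmerick and W. Kohn, Phys. Rev. A **56**, 4045 (1997); arXiv:cond-mat/9706182.

[5] T. Carvalho Corso, M.-S. Dupuy and G. Friesecke, arXiv:2301.13070.

[6] S. Albeverio, N. Cangiotti and S. Mazzucchi, arXiv:1907.11928.

[7] J.-M. Bouclet, F. Germinet, A. Klein and J. H. Schenker, J. Funct. Anal. **226**, 301 (2005).

[8] J.-B. Bru and W. de Siqueira Pedra, arXiv:1702.08869.

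[9] S. Bachmann, W. De Roeck and M. Fraas, arXiv:1705.02838; S. Teufel, arXiv:1708.03581.

[10] R. L. Greenblatt, M. Lange, G. Marcelli and M. Porta, Commun. Math. Phys. **405**, 75 (2024).

[11] J. Henheik, M. Lemm and T. Wessel, arXiv:2610.25249.

[12] M. Lemm, H. Lu and H. P. Singh, arXiv:2611.11655.

[13] E. Nelson, Ann. Math. **70**, 572 (1959).

[14] C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997); H. Tasaki, arXiv:cond-mat/0009244.

[15] E. Thoma, arXiv:2210.05902. For the history of the method see S. Serfaty, arXiv:2407.21194.

[16] C. Hainzl, M. Lewin and J. P. Solovej, Adv. Math. **221**, 488 (2009); M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[17] A. Wehrl, Rev. Mod. Phys. **50**, 221 (1978); for fermions, H. Araki and H. Moriya, Rev. Math. Phys. **15**, 93 (2003).
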